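\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Len}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ex}{\mathbf e}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Series over topographs and a converse for\\ class number formulas of Hurwitz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
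O'Sullivan evaluated two series over the vertices of a topograph of square discriminant, and expected them to begin an infinite family. We give this family, with its lake terms in closed form, and show that it is complete. Among rational summands in the edge labels that are regular on their natural domain, we determine all those whose series is asymptotic to a multiple of $\log m$ on topographs of discriminant $m^2$. The same summands are the only ones that give class number formulas for non-square discriminants $D>0$, even if an error $O(D^\theta)$ with $\theta<1/4$ is allowed. The exponent $1/4$ is optimal in mean square.
\end{abstract}

\section{Introduction}

Write $[a,b,c]$ for the integral binary quadratic form with these coefficients, and $D=b^2-4ac$ for its discriminant. Conway's topograph \cite{con} pictures the equivalence class of a form as a planar tree of degree $3$. A directed edge with label $b$, having regions labeled $a$ on its left and $c$ on its right, stands for $[a,b,c]$. We take $D>0$ throughout, so that a {\em river} divides the positive regions from the negative ones. The river is periodic if $D$ is not a square, and otherwise it joins two {\em lakes}, the regions labeled $0$. The number of primitive topographs is the class number $h(D)$. For non-square $D$, put $\varepsilon_D=(t+u\sqrt D)/2$ with $(t,u)$ the least positive solution of $t^2-Du^2=4$.

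Hurwitz \cite{hur} expressed class numbers of definite forms as infinite series, and Duke, Imamo\=glu and T\'oth \cite{dit} found such series for $h(D)\log\varepsilon_D$. O'Sullivan \cite{os} wrote them as sums over single topographs and extended them to square discriminants. To state his result, give every rightward river edge the new label $\sqrt D$. If $e,f,g$ are then the labels of the edges leaving a vertex, put
\begin{equation*}
X:=\frac{D^{3/2}}{|efg|},\qquad Y:=\frac{D\,|e+f+g|}{|efg|}.
\end{equation*}
These do not change when the topograph is scaled, so it is enough to treat primitive topographs. For $D=m^2>1$, let $r,s\in(0,m)$ be the labels of the positive regions at the left and right ends of the river.

\begin{theorem}\cite[Thms. 9.4, 9.6]{os}\label{old}
On a primitive topograph of discriminant $m^2>1$, summing over the vertices not on a lake,
\begin{align*}
W_1(r/m)+W_1(s/m)+\sum X&=2\log(m/2),\\
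\tfrac13\bigl(W_2(r/m)+W_2(s/m)+1\bigr)+\sum\bigl(XY+\tfrac13X^3\bigr)&=2\log(m/2).
\end{align*}
Here $W_j(\rho)=2\,\mathrm{Re}\int_0^\infty k_j(u)(e^{\pi(u+2i\rho)}-1)^{-1}du$, with $k_1=\frac u{u^2+1}$ and $k_2=\frac{u(3u^4+5u^2+6)}{(u^2+1)^3}$.
\end{theorem}

A family continuing these two identities is anticipated in \cite[Sect. 9.3]{os}. Define polynomials $P_n$ by
\begin{equation}\label{pn}
\sum_{n\ge1}P_n(X,Y)\,u^{2n-1}=\frac1{1-u^2}\artanh\frac{Xu(1-u^2)}{1-Yu^2}.
\end{equation}
The first are $P_1=X$, $P_2=XY+\frac13X^3$ and $P_3=XY^2+X^3Y-\frac23X^3+\frac15X^5$. With the Hurwitz zeta function, set
\begin{equation*}
\W_n(\rho):=-\log2-\frac12\Bigl(\frac{\Gamma'}{\Gamma}(\tfrac12+\rho)+\frac{\Gamma'}{\Gamma}(\tfrac32-\rho)\Bigr)
+\sum_{k=1}^{n-1}\frac{\zeta(2k+1,\frac12+\rho)+\zeta(2k+1,\frac32-\rho)}{(2k+1)2^{2k+1}}.
\end{equation*}

\begin{theorem}\label{family}
For every $n\ge1$ and every primitive topograph of discriminant $m^2>1$,
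\begin{equation*}
\W_n(r/m)+\W_n(s/m)+\sum P_n(X,Y)=2\log(m/2),
\end{equation*}
summed over the vertices not on a lake. Each term $P_n(X,Y)$ is positive. Off the river it is $O_n((m/b)^{2n+1})$, where $b=\min(|e|,|f|,|g|)$.
\end{theorem}

Our main result is a converse, and it holds for a much larger class of summands. At a vertex off the river and lakes, let $x,y,z$ be the numbers $\sqrt D/|e|$, $\sqrt D/|f|$, $\sqrt D/|g|$, with $x$ the largest. They lie in $(0,1)$ and satisfy
\begin{equation}\label{xyz}
x=\frac{y+z}{1+yz}.
\end{equation}
At a river vertex not on a lake, let $x=\sqrt D/|e|$ for the edge $e$ that is not in the river.

\begin{adef}
A {\em summand} is a pair $(\Phi,\psi)$ of real rational functions $\Phi(y,z)=\Phi(z,y)$ and $\psi(x)$, whose denominators have no zeros on $[0,1]^2$ and $[0,1]$ respectively, such that $\psi(0)=0$ and $\Phi$ vanishes to order at least $2$ at the origin. Its series on a topograph $\T$ is
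\begin{equation*}
S(\T):=\sum_{v\in\text{river}}\psi(x)+\sum_{v\notin\text{river}}\Phi(y,z).
\end{equation*}
Lake vertices are left out, and for non-square $D$ the vertices are taken modulo the river period. The summand {\em telescopes} if $\Phi=\partial\psi$, where $\partial\psi(y,z):=\psi(y)+\psi(z)-\psi(x)$ with $x$ given by \eqref{xyz}.
\end{adef}

We will see that $S(\T)$ converges absolutely. Every series $\sum P(X,Y)$, for a polynomial $P$ with no constant term, is of this kind.

\begin{theorem}\label{main}
For any summand $(\Phi,\psi)$ and any $\kappa\in\R$, the following are equivalent.
\begin{enumerate}
\item $S(\T)=2\kappa\log m+o(\log m)$ for primitive topographs of discriminant $m^2$, as $m\to\infty$.
\item $S(\T)=2\kappa\log\varepsilon_D$ for every primitive topograph of non-square discriminant $D$.
\item For some $\theta<1/4$ and all non-square discriminants $D$, the sum of $S(\T)$ over the primitive topographs of discriminant $D$ is $2\kappa\,h(D)\log\varepsilon_D+O(D^\theta)$.
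\item The summand telescopes and $\kappa=\psi'(0)$.
\end{enumerate}
When they hold, (i) may be replaced by the exact formula \eqref{square} below.
\end{theorem}

\begin{cor}\label{poly}
Let $P$ be a real polynomial with $P(0,0)=0$. Then $\sum P(X,Y)$ satisfies one of (i), (ii), (iii) for some $\kappa$ if and only if $P$ is a linear combination of $P_1,P_2,P_3,\dots$.
\end{cor}

So no new formulas arise from cancellation between the classes of a discriminant. The amount by which the other summands fail can also be measured. For a non-square discriminant $D$, put
\begin{equation*}
\Len(D):=\sum_k2h(D/k^2)\log\varepsilon_{D/k^2},\qquad \Delta_\kappa(D):=\sum_\T S(\T)-\kappa\Len(D).
\end{equation*}
Here $k\ge1$ runs over the integers making $D/k^2$ a discriminant, and $\T$ over all topographs of discriminant $D$, primitive or not. Both functions are $0$ at other integers $D$.

\begin{theorem}\label{mean}
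If $(\Phi,\psi)$ does not telescope then, for every $\kappa\in\R$, every $\epsilon>0$ and all large $Z$,
\begin{equation}\label{lower}
\sum_{D\le Z}\Delta_\kappa(D)^2\ge Z^{3/2-\epsilon}.
\end{equation}
For every summand with $\Phi(y,0)\equiv0$ there is a $\kappa$ such that
\begin{equation}\label{upper}
\sum_{D\le Z}\Delta_\kappa(D)^2\ll Z^{3/2}(\log Z)^5.
\end{equation}
\end{theorem}

For example, both bounds apply to each of the parts $XY$ and $X^3/3$ of the second series in Theorem \ref{old}.

\vskip 3mm
{\bf Earlier work.} Telescoping over topographs is due to Kalinin \cite{ka}, with a forerunner for Farey intervals in Hata \cite{hata}. Kalinin evaluates $\sum X$ over half of a topograph, applies this to square and non-square discriminants, and records local identities of the next order. He also expressed $W_1$ by the digamma function, in a note \cite{kb} that mentions $W_2$ as well. For non-square $D$, faster converging series appear in \cite[Sect. 8]{dit}. Section \ref{tele} runs Kalinin's argument with an arbitrary function $\psi$, and Theorem \ref{family} follows quickly. We know of no earlier converse. The size $D^{1/4}$ in Theorem \ref{mean} agrees with the variance found by Luo, Rudnick and Sarnak \cite{lrs} for integrals of smooth functions over the closed geodesics of a discriminant.

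\vskip 3mm
{\bf The converse.} After a telescoping summand is subtracted, we are left with a sum over the forms with $a,b,c>0$. We test it against a sequence $\lambda(D)$ of prime period that has mean zero and vanishes on squares. Section \ref{pieces} shows that the class number term does not see this test, and neither do the interior and the faces of the octant. The only contribution comes from the corner $a=c=0$. In Section \ref{corner} it is computed with Sali\'e sums and shown to be nonzero, and the large sieve gives \eqref{lower}. The bound \eqref{upper} is proved in Section \ref{up}.

\section{Telescoping series}\label{tele}

\subsection{Branches and rivers}
We use the description of topographs in \cite[Sects. 3, 4, 8.1]{os}. Matrices act on forms on the right by substitution, written $q|M$. With a form $q$ fixed, regions correspond to primitive vectors $\pm u$, with labels $q(u)$, and directed edges to bases $\pm(u,u')$ of determinant $1$. The matrices $L=(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$ and $R=(\begin{smallmatrix}1&0\\1&1\end{smallmatrix})$ move an edge forward to the left and right:
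\begin{equation*}
[a,b,c]|L=[a,b+2a,a+b+c],\qquad [a,b,c]|R=[a+b+c,b+2c,c].
\end{equation*}
The edges not on the river or a lake make up {\em branches}. Each consists of a {\em root} edge, leaving a river or lake vertex, and the binary tree beyond it. Directed outwards, the branch edges are exactly the forms with $a,b,c$ all positive or all negative. At the vertex that such an edge points to,
\begin{equation*}
x=\frac{\sqrt D}{|b|},\qquad y=\frac{\sqrt D}{|b+2a|},\qquad z=\frac{\sqrt D}{|b+2c|}.
\end{equation*}
This gives \eqref{xyz}, which may also be written as
\begin{equation}\label{add}
y+z-x=xyz\qquad\text{or}\qquad \artanh x=\artanh y+\artanh z.
\end{equation}
We attach $x$ to the edge $[a,b,c]$ as well.

\begin{lemma}\label{conv}
The edges of a branch with root $[a,b,c]$, where $a,b,c$ may be real, can be indexed by the coprime pairs $i,j\ge1$ so that
$x\le \sqrt D/(ij\min(|a|,|b|,|c|))$. The indexing does not depend on the root.
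\end{lemma}
\begin{proof}
The edges are $[a,b,c]|M$ for the words $M=(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix})$ in $L$ and $R$. By the Euclidean algorithm, $(i,j)=(\alpha+\gamma,\beta+\delta)$ runs once over the coprime pairs. The edge label is $2a\alpha\beta+b(\alpha\delta+\beta\gamma)+2c\gamma\delta$, and the bound follows.
\end{proof}

Since $\Phi=O(x^2)$, the sum over a branch converges absolutely and is continuous in the root. For $D=m^2$ the regions around the left lake are labeled $r+jm$ for $j\in\Z$. The branches on this lake therefore contribute
\begin{equation}\label{lakebound}
\ll\sum_{j\in\Z}(j+r/m)^{-2},
\end{equation}
and the right lake is similar. So $S(\T)$ always converges absolutely.

The first formula of the next lemma is \cite[Cor. 1]{ka}.

\begin{lemma}\label{river}
On a primitive topograph, the sum of $\artanh x$ over the river vertices is $2\log\varepsilon_D$ for each period if $D$ is not a square. If $D=m^2>1$ then, omitting the two lake vertices, it is $\frac12\log\bigl(r(m-r)s(m-s)\bigr)$.
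\end{lemma}
\begin{proof}
Factor $q=\ell\ell'$ into real linear forms and put $\nu(u)=\frac12\log|\ell(u)/\ell'(u)|$. For the edge $(u,u')$, the numbers $\ell(u)\ell'(u')$ and $\ell(u')\ell'(u)$ have sum $b$, product $ac$ and difference $\pm\sqrt D$. On a branch edge it follows that $\artanh x=|\nu(u)-\nu(u')|$.

On a rightward river edge we have $q(u)>0>q(u')$, and we may arrange that
\begin{equation}\label{signs}
\ell(u),\ \ell(u')>0,\qquad \ell'(u)>0>\ell'(u').
\end{equation}
A step along the river replaces $u$ by $u+u'$ if $\ell'(u+u')>0$, and replaces $u'$ by $u+u'$ if $\ell'(u+u')<0$. This keeps \eqref{signs} and increases $\nu$ of the replaced vector. The root at this vertex separates the old region from the new one. Hence our sum is the total change in $\nu(u)+\nu(u')$.

For non-square $D$, the matrix of a period has eigenvalues $\varepsilon_D^{\pm1}$ by \cite[Prop. 8.4]{os}. It multiplies $\ell$ by $\varepsilon_D$ and $\ell'$ by $\varepsilon_D^{-1}$, so the change is $2\log\varepsilon_D$.

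For $D=m^2$, take $\ell,\ell'$ integral and primitive. On the first river edge $\ell(u-u')=0$, so $\ell$ takes the values $1,1$ on $u,u'$ and $\ell'$ takes the values $r,r-m$. On the last edge $\ell'(u+u')=0$, so $\ell'$ takes the values $1,-1$ and $\ell$ takes $s,m-s$. The second formula follows.
\end{proof}

Any word $M=(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix})$ in $L$ and $R$ occurs as a finite river. Writing linear forms as row vectors, take $\ell=(1,1)$ and $\ell'=(1,-1)M^{-1}$. Then \eqref{signs} holds all along the path $M$, since $L^{-1}$ and $R^{-1}$ preserve the sign pattern $(+,-)$. So $\ell\ell'$ has a primitive topograph $\T_M$ whose river follows $M$ from one lake to the other, and
\begin{equation}\label{word}
m=\alpha+\beta+\gamma+\delta,\qquad r=\gamma+\delta,\qquad s=\alpha+\gamma.
\end{equation}

\subsection{The general identity}
For $\psi\in C^2[0,1]$ with $\psi(0)=0$, and $0\le\rho\le1$, put
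\begin{equation}\label{wpsi}
\W_\psi(\rho):=\lim_{J\to\infty}\biggl(\,\sum_{j=0}^{J-1}\Bigl[\psi\Bigl(\frac1{2j+1+2\rho}\Bigr)+\psi\Bigl(\frac1{2j+3-2\rho}\Bigr)\Bigr]-\psi'(0)\log2J\biggr).
\end{equation}
The limit exists and is bounded in $\rho$, because $\psi(x)=\psi'(0)x+O(x^2)$.

\begin{theorem}\label{general}
Let $\psi$ be as above and form $S(\T)$ with $\Phi=\partial\psi$, for a primitive topograph $\T$. If $D$ is not a square then $S(\T)=2\psi'(0)\log\varepsilon_D$. If $D=m^2>1$ then
\begin{equation}\label{square}
\W_\psi(r/m)+\W_\psi(s/m)+S(\T)=2\psi'(0)\log(m/2).
\end{equation}
\end{theorem}
\begin{proof}
Let $\kappa=\psi'(0)$. By \eqref{add} we have $\partial\psi=O(x^2)$, so the series converges absolutely. Take a branch with $x=x_0$ on its root. Its first $k$ levels of vertices contribute $\sum\psi(x)-\psi(x_0)$, summed over the $2^k$ edges at depth $k$. Over these edges $\sum\artanh x=\artanh x_0$ by \eqref{add}, while $\max x\to0$ as $k\to\infty$. So the whole branch contributes
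\begin{equation*}
\kappa\artanh x_0-\psi(x_0).
\end{equation*}
A river vertex and its branch together give $\kappa\artanh x_0$, and Lemma \ref{river} completes the non-square case.

For $D=m^2$, let $\rho=r/m$. The roots on the left lake have $x=1/(2j+1+2\rho)$ and $x=1/(2j+3-2\rho)$ for $j\ge0$. Over $j<J$, their values of $\artanh x$ add up to
\begin{equation*}
\frac12\log\frac{(J+\rho)(J+1-\rho)}{\rho(1-\rho)}.
\end{equation*}
The branches on this lake therefore give $-\frac\kappa2\log(\rho(1-\rho))-\kappa\log2-\W_\psi(\rho)$. Adding the same expression for $s/m$ and the river contribution from Lemma \ref{river} gives \eqref{square}.
\end{proof}

The proof shows that $\W_\psi$ is the regularized sum of $\psi(x)$ around a lake. This is an interpretation on the topograph of the kind asked for in \cite[Sect. 9.3]{os}.

\begin{proof}[Proof of Theorem \ref{family}]
Take $\psi_n(x)=x+x^3/3+\dots+x^{2n-1}/(2n-1)$, so that
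$$\sum_{n\ge1}\psi_n(x)u^{2n-1}=\frac{\artanh(ux)}{1-u^2}.$$
Let $(T_1,T_2,T_3)$ be $(y,z,-x)$ at a branch vertex and $(x,1,-1)$ at a river vertex. In the first case $(X,Y)=(xyz,\,xy+xz-yz)$, and in the second $(X,Y)=(x,1)$. In both, the elementary symmetric functions of the $T_i$ are $X,-Y,-X$. The addition formula for $\artanh$ and \eqref{pn} now give $P_n(X,Y)=\sum_i\psi_n(T_i)$. This equals $\partial\psi_n$ off the river and $\psi_n(x)$ on it. Also $\W_{\psi_n}=\W_n$, by $\frac{\Gamma'}{\Gamma}(a)=\lim_J(\log J-\sum_{0\le j<J}1/(j+a))$. So the identity follows from \eqref{square}.

Let $\omega(\alpha)=\alpha-\psi_n(\tanh\alpha)=\int_0^\alpha\tanh^{2n}u\,du$. With $\beta=\artanh y$ and $\gamma=\artanh z$ we have $\partial\psi_n=\omega(\beta+\gamma)-\omega(\beta)-\omega(\gamma)$. This is positive since $\omega$ is strictly convex. It is bounded and at most $\omega(\artanh x)$, and so is $O_n(x^{2n+1})$.
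\end{proof}

We note that $W_1=\W_1$, as in \cite{kb}, and $W_2=3\W_2-\frac12$ on $(0,1)$. Indeed, by Theorems \ref{old} and \ref{family}, the difference of the two sides is in each case a continuous function $d$ with $d(r/m)+d(s/m)=0$. In \eqref{word}, the beginning of $M$ can be chosen to put $r/m$ in any given interval, and the end of $M$ to do the same for $s/m$. These pairs are therefore dense in the unit square, and $d=0$.

\subsection{From square to non-square discriminants}

\begin{prop}\label{transfer}
In Theorem \ref{main}, (i) implies (ii).
\end{prop}
\begin{proof}
Let $q$ be a rightward river edge of a primitive topograph $\T$ of non-square discriminant. Let $M$ be the word for one period starting at $q$. It has positive entries and eigenvalues $\varepsilon^{\pm1}$, where $\varepsilon=\varepsilon_D$. By \eqref{word}, the topographs $\T_{M^n}$ have $\log m=n\log\varepsilon+O(1)$, and $r/m$, $s/m$ tend to limits in $(0,1)$. Their lake branches contribute $O(1)$ by \eqref{lakebound}.

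Consider the open set of real pairs $(\ell,\ell')$ for which $\ell$ has signs $(+,+)$ and $\ell'M$ has signs $(+,-)$. For such a pair the path $M$ from $\ell\ell'$ is a stretch of river. Let $B(\ell,\ell')$ be the contribution of the vertices on this stretch and their branches. Then $B$ is continuous by Lemma \ref{conv}, and is unchanged when $\ell$ or $\ell'$ is multiplied by a positive number. We have
\begin{equation*}
S(\T_{M^n})=\sum_{j=0}^{n-1}B(\ell_j,\ell'_{n-j})+O(1),\qquad \ell_j=\varepsilon^{-j}(1,1)M^j,\quad \ell'_k=\varepsilon^{-k}(1,-1)M^{-k}.
\end{equation*}
By the Perron--Frobenius theorem, $\ell_j$ and $\ell'_k$ converge to eigenvectors of $M$ with signs $(+,+)$ and $(+,-)$. Their product is a positive multiple of $q$. Hence the terms above are bounded, and tend to $S(\T)$ as $\min(j,n-j)\to\infty$. So $S(\T_{M^n})=nS(\T)+o(n)$, and comparing with (i) gives (ii).
\end{proof}

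\section{Summing over all forms of a discriminant}\label{pieces}

From here on the summand and $\kappa$ are fixed. Implied constants may depend on them and on the cutoff functions chosen. We write $\ex(\theta)=e^{2\pi i\theta}$, identify real forms with $\R^3$, and let $D(q)$ be the discriminant of $q$. The letters $f$ and $g$ no longer denote edge labels.

\subsection{Setup}
Put $E:=\Phi-\partial\psi$. This is a symmetric rational function, regular on $[0,1]^2$ and vanishing to order at least $2$ at the origin. For $a,c>0$ let
\begin{equation}\label{F}
F(a,c):=E(y,z),\qquad b=\sqrt{1+4ac},\quad x=\frac1b,\quad y=\frac1{b+2a},\quad z=\frac1{b+2c}.
\end{equation}
Modulo river periods, each form of non-square discriminant $D$ appears once on one topograph. So Theorem \ref{general} gives, for these $D$,
\begin{equation}\label{delta}
\Delta_\kappa(D)=2\sum_{\substack{a,b,c>0\\b^2-4ac=D}}F\Bigl(\frac a{\sqrt D},\frac c{\sqrt D}\Bigr)+(\psi'(0)-\kappa)\Len(D).
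\end{equation}

\begin{lemma}\label{symbol}
For all $j,k\ge0$ we have $(a\partial_a)^j(c\partial_c)^kF\ll_{j,k}x^2$. If $\Phi(y,0)\equiv0$ then $x^2$ may be replaced by $yz$.
\end{lemma}
\begin{proof}
Applying $a\partial_a$ to $\log x$, $\log y$ and $\log z$ gives
\begin{equation*}
\frac{x^2-1}2,\qquad \frac yx\cdot\frac{x^2+1}2-1,\qquad \frac zx\cdot\frac{x^2-1}2,
\end{equation*}
and $c\partial_c$ is similar. These are polynomials in the bounded quantities $x$, $y/x$, $z/x$. So all iterated derivatives of $y$ and $z$ are $O(y)$ and $O(z)$ respectively, and the first claim follows by the chain rule. For the second, $E$ vanishes on both axes and so equals $yz$ times a function regular on $[0,1]^2$.
\end{proof}

Fix a smooth $w\ge0$, supported in $[1,9]$ and equal to $1$ on $[2,8]$. Let $N$ be a large integer. For a function $\varphi$ on $\R^3$ and non-square $D>0$, write
\begin{equation*}
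\br\varphi(D):=\sum_{q\in\Z^3,\ D(q)=D}\varphi(q/N).
\end{equation*}
We only use functions of the shape
\begin{equation}\label{shape}
\varphi(q)=\varphi_0\bigl(q/\sqrt{D(q)}\bigr)\,w(D(q)),
\end{equation}
with $\varphi_0$ defined on the hyperboloid $D(q)=1$. Let $\varphi_F$ be the one with $\varphi_0=F(a,c)$ for $a,b,c>0$ and $\varphi_0=0$ elsewhere. Then $\br{\varphi_F}(D)$ is $w(D/N^2)$ times the sum in \eqref{delta}.

\subsection{Cutting into pieces}

\begin{adef}
Let $U,V>0$ with $UV\le1$. A function $\varphi$ as in \eqref{shape} is a {\em piece of type $(U,V)$ and size $\sigma$} if, for some $\gamma\in\SL(2,\Z)$,
\begin{equation*}
\varphi([a,b,c]|\gamma)=f(a/U,\,b,\,c/V),
\end{equation*}
where $f$ is smooth, is supported in a ball about $0$ of radius $O(1)$, and has derivatives $O_A(\sigma)$ of each order $A\ge0$.
\end{adef}

When estimating $\br\varphi$ we may take $\gamma=I$. As non-square $D$ requires $ac\ne0$, we have $\br\varphi=0$ unless $U,V\gg1/N$.

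For $g\in\SL(2,\R)$, let $H(g)$ be the larger of $1$ and $\max_{\gamma\in\SL(2,\Z)}\mathrm{Im}(\gamma gi)$. Then $H(g)\ll\|g\|^2$. Moving $gi$ into the usual fundamental domain shows that $\gamma g=\mathrm{diag}(H^{1/2},H^{-1/2})k$ for some $\gamma$, with $H=H(g)$ and $k$ in a fixed compact set. So if $f$ has the shape \eqref{shape}, bounded support and derivatives $O_A(\sigma)$, then
\begin{equation}\label{translate}
q\mapsto f(q|g)\quad\text{is a piece of type $(1/H(g),H(g))$ and size $\sigma$.}
\end{equation}

The class number term is an average of pieces, by the classical unfolding argument.

\begin{lemma}\label{siegel}
Fix a smooth, nonzero $f\ge0$ of shape \eqref{shape} with compact support, and put $f_g(q)=f(q|g)$. For a suitable Haar measure and all non-square $D$,
\begin{equation*}
w(D/N^2)\Len(D)=\int_{\SL(2,\Z)\backslash\SL(2,\R)}\br{f_g}(D)\,dg.
\end{equation*}
\end{lemma}
\begin{proof}
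The class of a form $q$ contributes the integral of $f((q|g)/N)$ over $\mathrm{Aut}(q)\backslash\SL(2,\R)$. The group $\SL(2,\R)$ is transitive on the hyperboloid, with stabilizers conjugate to the diagonal group. So this integral is a fixed constant, times $w(D/N^2)$, times the covolume of $\mathrm{Aut}(q)$ in the real stabilizer of $q$. If the coefficients of $q$ have $\gcd$ equal to $k$, this covolume is a fixed multiple of $\log\varepsilon_{D/k^2}$.
\end{proof}

Choose a smooth $\eta$ supported in $[1/2,2]$ with $\sum_{U\in2^\Z}\eta(a/U)=1$ for $a>0$. Replacing $F$ by $F(a,c)\eta(a/U)\eta(c/V)$ splits $\varphi_F$ into parts $\varphi_{U,V}$, for $U,V\in2^\Z$.

\begin{lemma}\label{cut}
Put $B=\sqrt{UV}$ and $\sigma=(1+B)^{-2}$. If $B\le1$ then $\varphi_{U,V}$ is a piece of type $(U,V)$ and size $\sigma$. If $B>1$ it is a sum of $O(B)$ pieces of size $\sigma$ and types $(1/H,H)$ with $1\le H\ll U+V$. When $\Phi(y,0)\equiv0$ we may take $\sigma=(1+B)^{-1}(1+U+V)^{-1}$.
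\end{lemma}
\begin{proof}
On the support we have $x^2\ll(1+B)^{-2}$ and $yz\ll(1+B)^{-1}(1+U+V)^{-1}$. By Lemma \ref{symbol}, $\varphi_{U,V}$ is, for $b>0$, a smooth function of $a/U$, $c/V$ and $D(q)$. Its derivatives are $O_A(\sigma)$ and it is supported where all three variables are $\asymp1$. The restriction to $b>0$ does not affect smoothness, since $b^2\ge1$ there. If $B\le1$, the claim follows from $D(q)=b^2-4B^2(a/U)(c/V)$.

If $B>1$, insert a smooth partition of unity $\sum_{j\in\Z}\eta_1(bU/(2a)-j)=1$ with $\eta_1$ of compact support. Only $|j|\ll B$ occur. Put
\begin{equation*}
g_j=\begin{pmatrix}U^{-1/2}&-jU^{-1/2}\\0&U^{1/2}\end{pmatrix},\qquad [a_1,b_1,c_1]=[a,b,c]|g_j.
\end{equation*}
Then
\begin{equation*}
\frac aU=a_1,\qquad \frac{bU}{2a}-j=\frac{b_1}{2a_1},\qquad \frac cV=\frac{a_1j^2+b_1j+c_1}{B^2},\qquad D(q)=b_1^2-4a_1c_1.
\end{equation*}
On the support of the $j$th part, $a_1\asymp1$ and $b_1\ll1$, and hence $c_1\ll1$. Its derivatives in $a_1,b_1,c_1$ are $O_A(\sigma)$. Now apply \eqref{translate}, noting that $\|g_j\|^2\ll U+V$.
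\end{proof}

\subsection{Twisting}
Let $p\le N$ be an odd prime. Call $\lambda:\Z/p\Z\to\R$ a {\em test sequence} if $|\lambda|\le4$, it has mean zero, and $\lambda(b^2)=0$ for all $b$.

\begin{lemma}\label{twist}
For a test sequence $\lambda$, a piece $\varphi$ with $\max(U,V)\gg1$, and any $A\ge3$,
\begin{equation*}
\sum_D\lambda(D)\br\varphi(D)\ll_A\sigma N^3(p/N)^A.
\end{equation*}
\end{lemma}
\begin{proof}
By symmetry assume $V\gg1$. The sum is $\sum_{a,b,c}\lambda(b^2-4ac)f(\frac a{NU},\frac bN,\frac c{NV})$. Terms with $p\mid a$ vanish, leaving $O(NU)$ values of $a$. For each of them, $(b,c)\mapsto\lambda(b^2-4ac)$ has mean zero modulo $p$. So Poisson summation in $b$ and $c$ has no zero frequency, and gives $O_A(\sigma N^2V(p/N)^A)$. Finally, $UV\le1$.
\end{proof}

Since $E$ is regular at $(1,1)$, formula \eqref{F} defines $F$ as an analytic function on a full neighborhood of $a=c=0$. Choose a smooth $\chi$, equal to $1$ near $0$, so that $\chi(a)\chi(c)$ is supported in this neighborhood and in $|a|,|c|\le1/4$. Let $\varphi^*$ be given by \eqref{shape} with $\varphi_0=F(a,c)\chi(a)\chi(c)$ for $b>0$ and $a,c$ of either sign, and $\varphi_0=0$ for $b\le0$. Then $\varphi^*$ is smooth with compact support in $\R^3$.

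\begin{prop}\label{local}
Fix $\delta>0$. For any test sequence with $p\le2N^{1-\delta}$,
\begin{equation*}
\sum_D\lambda(D)\,w(D/N^2)\Delta_\kappa(D)=2\sum_{a,c\ge1}\ \sum_{b\in\Z}\lambda(b^2-4ac)\,\varphi^*([a,b,c]/N)+O_\delta(1).
\end{equation*}
\end{prop}
\begin{proof}
In \eqref{delta}, the term $\Len$ contributes $O_A(N^3(p/N)^A)$ by \eqref{translate} and Lemmas \ref{siegel} and \ref{twist}. The function $F(a,c)(1-\chi(a)\chi(c))$ obeys the bounds of Lemma \ref{symbol}, so Lemma \ref{cut} applies to it. All of its nonzero pieces have $\max(U,V)\gg1$. It therefore contributes
\begin{equation*}
\ll_AN^3(p/N)^A\sum_{U,V\gg1/N}\frac1{1+\sqrt{UV}}\ll N^4(p/N)^A.
\end{equation*}
Take $A\ge3+4/\delta$.
\end{proof}

\section{The converse}\label{corner}

Assume in Sections \ref{germ} and \ref{salie} that the summand does not telescope, so that $E\ne0$.

\subsection{The Taylor series at the corner}\label{germ}

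\begin{lemma}\label{odd}
The function $F(a,c)+F(-a,-c)$ is not identically zero near the origin.
\end{lemma}
\begin{proof}
Suppose that it is. Substituting $c=(b^2-1)/(4a)$ makes $F$ a rational function of $a$ and $b$, and it is then odd in $a$. Fix a real $b>1$ so large that the denominator of $E$ has no complex zeros with $|y|,|z|\le1/b$. If $a\ne0$ and $\mathrm{Re}(a)\ge0$ then $\mathrm{Re}(c)\ge0$, and so $|y|,|z|\le1/b$. Thus $F$ is bounded on the right half of the $a$-plane. Being odd, it is bounded everywhere, so it is constant and hence $0$. This holds for all large $b$, giving $E=0$, a contradiction.
\end{proof}

Put $G(a,c)=\int_\R\varphi^*([a,b,c])\,db$ and $G_{jk}=\partial_a^j\partial_c^kG(0,0)$, so that $G_{jk}=G_{kj}$. By Lemma \ref{odd} there is a least even $d\ge0$ for which the degree $d$ part $F_d$ of the Taylor series of $F$ is nonzero. The discriminant is unchanged by $(a,c)\mapsto(-a,-c)$. So the even part of the Taylor series of $G$ begins with
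\begin{equation*}
F_d(a,c)\int_0^\infty b^{-d}w(b^2)\,db.
\end{equation*}
Hence $G_{jk}=0$ for even $j+k<d$, and $G_{jk}\ne0$ for some $j+k=d$. For $n\ge1$ define
\begin{equation*}
C(n):=\sum_{j+k=d}G_{jk}\sum_{\substack{\xi_1,\xi_3\in\Z\\\xi_1\xi_3=n}}\xi_1^{-j-1}\xi_3^{-k-1}.
\end{equation*}
If $l$ is prime then
\begin{equation*}
C(l^2)=2\sum_{j+k=d}G_{jk}\bigl(l^{-2j-2}+l^{-d-2}+l^{-2k-2}\bigr).
\end{equation*}
For the least $j$ with $G_{j,d-j}\ne0$, the coefficient of $l^{-2j-2}$ is $4G_{j,d-j}$ or $6G_{j,d-j}$. So this is a nonconstant polynomial in $1/l$. We may therefore fix two squares $n,n'$ with $C(n)\ne C(n')$.

\subsection{Sali\'e sums}\label{salie}
For a prime $p\equiv3\bmod4$ not dividing $nn'$, let
\begin{equation*}
\lambda_p(D):=\sum_{v^2\equiv-n'D}\ex(v/p)-\sum_{v^2\equiv-nD}\ex(v/p),
\end{equation*}
where $v$ and the congruences are taken modulo $p$. Each sum has mean zero in $D$. Both are empty when $D$ is a nonzero square modulo $p$, and both equal $1$ when $p\mid D$. So $\lambda_p$ is a test sequence.

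\begin{lemma}\label{dual}
For $q=[a,b,c]\in\Z^3$ we have $\lambda_p(D(q))=K_n(q)-K_{n'}(q)$, where
\begin{equation*}
K_n(q):=\frac1p\sum_{\substack{\xi\bmod p\\\xi_1\xi_3-\xi_2^2\equiv n}}\ex\Bigl(\frac{a\xi_1+b\xi_2+c\xi_3}p\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
As $-n$ is not a square modulo $p$, we have $\xi_1\xi_3\not\equiv0$ and may eliminate $\xi_3\equiv(n+\xi_2^2)\overline{\xi_1}$. Let $\mathfrak g$ be the quadratic Gauss sum, with $\mathfrak g^2=-p$. If $p\nmid c$, summing over $\xi_2$ and putting $\xi_1=cu$ gives
\begin{equation*}
K_n(q)=\frac{\mathfrak g}p\sum_{u\not\equiv0}\Bigl(\frac up\Bigr)\ex\Bigl(\frac{-\overline4D(q)u+n\overline u}p\Bigr).
\end{equation*}
Sali\'e's formula \cite[Chap. 12]{ik} states that
$\sum_{u\not\equiv0}(\frac up)\ex(\frac{hu+n\overline u}p)=\mathfrak g\,(\frac np)\sum_{v^2\equiv4hn}\ex(\frac vp)$ for $p\nmid n$; when $p\mid h$ this is the Gauss sum itself. Hence
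\begin{equation*}
K_n(q)=-\sum_{v^2\equiv-nD(q)}\ex(v/p).
\end{equation*}
If $p\mid c$ then, directly, $K_n(q)=0$ for $p\nmid b$, and $K_n(q)=-1$ for $p\mid b$, $p\nmid a$. These values agree with the last display. If $q\equiv0$ then $K_n(q)=K_{n'}(q)=p-1$.
\end{proof}

\begin{prop}\label{asym}
Fix $0<\delta<1/(d+1)$. Let $p\equiv3\bmod4$ be a prime in $[N^{1-\delta},2N^{1-\delta}]$ and put $t=N/p$. Then, uniformly in $p$ as $N\to\infty$,
\begin{equation*}
\sum_D\lambda_p(D)\,w(D/N^2)\Delta_\kappa(D)=\frac{2N^2}{t^{d+1}}\Bigl(\frac{C(n)-C(n')}{(2\pi i)^{d+2}}+o(1)\Bigr).
\end{equation*}
\end{prop}
\begin{proof}
Start from Proposition \ref{local}. Terms with $ac=0$ have $\lambda_p(D)=0$, so we may sum over $a,c\ge0$, giving the value $0$ weight $1/2$ in each variable. Denote this by $\sum'$. By Lemma \ref{dual} we must evaluate
$\Sigma_n:=\sum'_{a,c}\sum_bK_n(q)\varphi^*(q/N)$.
Take $|\xi_i|<p/2$ in $K_n$, and let $A>d$ be large.

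By Poisson summation, $\sum_b\varphi^*(q/N)\ex(b\xi_2/p)$ is $O(Nt^{-A})$ if $\xi_2\ne0$. If $\xi_2=0$, it is $NG(a/N,c/N)+O(Nt^{-A})$.

For smooth $f$ of compact support and $0<|\theta|\le1/2$, Poisson summation and integration by parts give
\begin{equation*}
\sideset{}{'}\sum_{a\ge0}f\Bigl(\frac aN\Bigr)\ex(a\theta)=N\sum_{h\in\Z}\int_0^\infty f(u)\ex(N(\theta+h)u)\,du
=\sum_{j<A}\frac{f^{(j)}(0)}{N^j}\beta_j(\theta)+O\Bigl(\frac1{N^A|\theta|^{A+1}}\Bigr).
\end{equation*}
Here $\beta_j(\theta)=\sum_h(-2\pi i(\theta+h))^{-j-1}$, and sums over $h$ are taken symmetrically. Apply this in $a$ and then in $c$, with $\theta=\xi_1/p$ and $\theta=\xi_3/p$, so that $N|\theta|\ge t$. The errors total $O(N^5t^{-A})$, which is $O(1)$ for $A\ge5/\delta$. Therefore
\begin{equation}\label{expand}
\Sigma_n=\frac Np\sum_{j,k<A}\frac{G_{jk}}{N^{j+k}}\sum_{\xi_1\xi_3\equiv n}\beta_j(\xi_1/p)\beta_k(\xi_3/p)+O(1).
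\end{equation}

As $\beta_j(-\theta)=(-1)^{j+1}\beta_j(\theta)$, the inner sum is exactly $0$ when $j+k$ is odd. So only $j+k\ge d$ remain. Next,
\begin{equation*}
p^{-j-1}\beta_j(\xi/p)=(-2\pi i\xi)^{-j-1}+O(1/p)\qquad(0<|\xi|<p/2).
\end{equation*}
Each of $\xi_1,\xi_3$ determines the other, so these errors add $O(p^{-1}\log p)$ to the inner sum divided by $p^{j+k+2}$. By the divisor bound, the sum of $1/|\xi_1\xi_3|$ over $\xi_1\xi_3=n+hp$ with $0<|h|\le p$ is $O(p^{-1/2})$. The inner sum in \eqref{expand} is therefore
\begin{equation*}
\Bigl(\frac p{-2\pi i}\Bigr)^{j+k+2}\Bigl(\sum_{\xi_1\xi_3=n}\xi_1^{-j-1}\xi_3^{-k-1}+O(p^{-1/2})\Bigr).
\end{equation*}
The $(j,k)$ term of \eqref{expand} is thus $O(N^2t^{-j-k-1})$, and those with $j+k=d$ give the main term:
$\Sigma_n=N^2t^{-d-1}\bigl((2\pi i)^{-d-2}C(n)+o(1)\bigr)$.
The $O(1)$ errors are absorbed since $N^2t^{-d-1}\ge N$. Subtracting $\Sigma_{n'}$ finishes the proof.
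\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $c_D=w(D/N^2)\Delta_\kappa(D)$, which is supported on $D\le9N^2$. We have $\lambda_p(D)=\sum_{h=1}^{p-1}\widehat\lambda_p(h)\ex(hD/p)$ with $\sum_h|\widehat\lambda_p(h)|^2\le16$. The large sieve \cite[Chap. 7]{ik} gives
\begin{equation*}
\sum_{p\le N}\sum_{h=1}^{p-1}\Bigl|\sum_Dc_D\,\ex(hD/p)\Bigr|^2\ll N^2\sum_Dc_D^2.
\end{equation*}
By Cauchy's inequality and Proposition \ref{asym}, each prime of that proposition contributes $\gg N^{4-2\delta(d+1)}$ to the left side. There are $\gg N^{1-\delta}/\log N$ such primes. Hence
$\sum_Dc_D^2\gg N^{3-\delta(2d+3)}/\log N$.
Take $N=\lfloor\sqrt Z/3\rfloor$ and $\delta$ small.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} shows that (iv) implies (i) and \eqref{square}. Proposition \ref{transfer} gives (ii) from (i), and (iii) is immediate from (ii). Assume (iii), with $\theta\ge0$ as we may. Summing over the square divisors of $D$ gives $\Delta_\kappa(D)\ll D^{\theta'}$ for any $\theta'\in(\theta,1/4)$. This is incompatible with \eqref{lower}, so the summand telescopes.

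Now $\Delta_\kappa=(\psi'(0)-\kappa)\Len$. For $D=k^2+4$, the forms with $a=1$ and $|b|\le k$ are consecutive river edges, but to identify $\kappa$ it is simplest to average. In Lemma \ref{siegel}, restrict $g$ to a small compact set and sum over non-square $D$. The forms of square discriminant in a box of side $O(N)$ number $O(N^{2+\epsilon})$ by the divisor bound, so $\sum_{D\le9N^2}\Len(D)\gg N^3$. Thus $\Len(D)$ is not $O(D^{\theta'})$, and $\kappa=\psi'(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
The series belongs to the summand $\Phi=P(xyz,\,xy+xz-yz)$, $\psi(x)=P(x,1)$. Linear combinations of the $P_n$ telescope. Conversely, suppose $\Phi=\partial\psi$. Then $\psi(T_1)+\psi(T_2)-\psi(-T_3)$ agrees with a symmetric polynomial at the points $(y,z,-x)$. It therefore does so on the whole irreducible surface $T_1+T_2+T_3+T_1T_2T_3=0$. Exchanging $T_2$ and $T_3$ gives
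\begin{equation*}
\psi(T_2)+\psi(-T_2)=\psi(T_3)+\psi(-T_3).
\end{equation*}
As $T_2,T_3$ are independent and $\psi(0)=0$, the polynomial $\psi$ is odd. So it is a linear combination of the $\psi_n$. The same combination of the $P_n$ agrees with $P$ on the image of $(0,1)^2$ in the $(X,Y)$-plane, and this image has interior points.
\end{proof}

\section{The exponent is optimal}\label{up}

It remains to prove \eqref{upper}. Let $\|\cdot\|$ be the $\ell^2$ norm on sequences indexed by non-square $D>0$. Write $\mu(\varphi)=\int_{\R^3}\varphi$ and $Q=N^{3/2}(\log N)^{1/2}$.

\begin{lemma}\label{circle}
There is a sequence $\M$, depending only on $N$ and $w$, such that $\|\M\|\ll N^2$ and every piece of type $(U,V)$ and size $\sigma$ satisfies
\begin{equation*}
\|\br\varphi-\mu(\varphi)\M\|\ll\sigma(1+U+V)\,Q.
\end{equation*}
\end{lemma}
\begin{proof}
Use the Farey dissection of order $N$ to write each $\vartheta\in\R/\Z$ as $k/l+\tau/N^2$, with $\gcd(k,l)=1$, $l\le N$ and $|\tau|\le\Lambda:=N/l$. Poisson summation gives
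\begin{equation}\label{theta}
\sum_{q\in\Z^3}\varphi(q/N)\ex(\vartheta D(q))=N^3\sum_{\xi\in\Z^3}\mathcal G(\xi)I(\xi),
\end{equation}
where
\begin{equation*}
\mathcal G(\xi)=\frac1{l^3}\sum_{q\bmod l}\ex\Bigl(\frac{kD(q)+\xi\cdot q}l\Bigr),\qquad
I(\xi)=\int_{\R^3}\varphi(q)\ex(\tau D(q)-\Lambda\,\xi\cdot q)\,dq.
\end{equation*}
Expanding $|\mathcal G(\xi)|^2$ shows that $\mathcal G(\xi)\ll l^{-3/2}$. By \eqref{shape} and homogeneity, $I(0)=\mu(\varphi)J(\tau)$ for a Schwartz function $J$ depending only on $w$. Let $\M$ be the sequence of Fourier coefficients of the function $\vartheta\mapsto N^3\mathcal G(0)J(\tau)$. Then $\|\M\|^2\ll\sum_ll\cdot N^6l^{-3}N^{-2}\ll N^4$.

For the other terms, write
\begin{equation*}
I(\xi)=UV\int f(u)\,\ex\bigl(\tau u_2^2-4\tau UVu_1u_3-\Lambda(U\xi_1u_1+\xi_2u_2+V\xi_3u_3)\bigr)\,du.
\end{equation*}
Put $T=1+|\tau|$, $T'=1+|\tau|UV$ and
$(n_1,n_2,n_3)=\bigl(T'/(\Lambda U),\,T/\Lambda,\,T'/(\Lambda V)\bigr)$.
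The stationary phase bound for a nondegenerate quadratic phase, applied in $u_2$ and in $(u_1,u_3)$, gives $I(\xi)\ll\sigma UV\,T^{-1/2}/T'$ uniformly in $\xi$. Integration by parts in $u_i$ writes $(\xi_i/n_i)I(\xi)$ as an integral of the same kind, whose amplitude again has derivatives $O_A(\sigma)$. Hence
\begin{equation*}
I(\xi)\ll\frac{\sigma UV}{T^{1/2}T'}\prod_{i=1}^3\Bigl(1+\frac{|\xi_i|}{n_i}\Bigr)^{-2}.
\end{equation*}
Since $UVT\le T'\le T\le2\Lambda$, the sum of the product over $\xi\ne0$ is
\begin{equation*}
\ll n_1+n_2+n_3+n_1n_3\ll\frac{(1+U+V)T'}{\Lambda UV}.
\end{equation*}
So the terms $\xi\ne0$ in \eqref{theta} total $O(\sigma(1+U+V)N^2(lT)^{-1/2})$. The integral of $N^4/(lT)$ over $\R/\Z$ is $O(N^3\log N)$, and Bessel's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Call $\|\br\varphi-\mu(\varphi)\M\|$ the error of $\varphi$. For a suitable constant $c_0>0$, a piece with $\min(U,V)<c_0/N$ has $\br\varphi=0$, and so has error $O(\sigma UVN^2)$. Together with Lemma \ref{circle}, this shows that a piece of type $(1/H,H)$ with $H\ge1$ has error $O(\sigma Q\min(H,N))$.

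Apply Lemma \ref{cut} with $\sigma=(1+B)^{-1}(1+U+V)^{-1}$. There are three ranges.
\begin{enumerate}
\item The $O(\log^2N)$ pairs with $UV\le1$ and $U,V\ge c_0/N$ each have error $O(Q)$.
\item By symmetry, the other pairs with $UV\le1$ have total error
$$\ll N^2\sum_{U<c_0/N}\ \sum_{V\le1/U}\frac{UV}{1+V}\ll N\log N.$$
\item A pair with $UV>1$ has error $O(Q\min(1,N/(U+V)))$. There are $O(i)$ such pairs with $\max(U,V)=2^i$, so these errors total $O(Q\log^2N)$.
\end{enumerate}
The same sizes show that the integrals of the pieces are absolutely summable, with sum $\mu_1:=\mu(\varphi_F)$. Hence $\|\br{\varphi_F}-\mu_1\M\|\ll Q\log^2N$.

In Lemma \ref{siegel}, the set where $H(g)>H$ has measure $O(1/H)$, and $\mu(f_g)=\mu(f)$. Integrating the errors of the $f_g$ gives
$\|w(D/N^2)\Len(D)-\mu_2\M\|\ll Q\log N$
for a constant $\mu_2>0$.

Neither $\mu_1$ nor $\mu_2$ depends on $N$. Choose $\kappa$ so that $2\mu_1+(\psi'(0)-\kappa)\mu_2=0$. Then $\M$ cancels from \eqref{delta}, leaving
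\begin{equation*}
\sum_{2N^2\le D\le8N^2}\Delta_\kappa(D)^2\ll N^3(\log N)^5.
\end{equation*}
Summing over $N$ a power of $2$ gives \eqref{upper}, and Theorem \ref{mean} is proved.
\end{proof}

\end{document}
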